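\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\DeclareMathOperator{\samp}{sc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\uni}{\mathcal X}
\newcommand{\alg}{\mathcal A}
\newcommand{\sep}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tO}{\widetilde O}

\title{Nearly Instance-Optimal Private Query Release at Every Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\l asiok, Bun, Nikolov, and Steinke showed how to answer any workload of $m$ statistical queries with average error $\alpha$ under concentrated differential privacy using $\tO(1/\alpha)$ times the number of samples that the workload requires. They asked for the tight dependence on $\alpha$. We determine it for every workload, up to logarithmic factors and a constant factor in the error. The answer is given by separation numbers modulo low-dimensional subspaces. Our efficient mechanisms are optimal within a factor $O(\log^{5/2}(1/\alpha))$ for average error, $\log^{O(1)}(m/\alpha)$ for worst-case error, and $O(\log^5(1/\alpha))$ for average error in the local model. None of these factors depends on the size of the universe. We also show that the earlier Chaining Mechanism can lose a factor $\alpha^{-1/2}$, and that mechanisms built from adaptive Gaussian measurements must lose a factor $\sqrt{\log(1/\alpha)}$.
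\end{abstract}

\section{Introduction}

The amount of data needed to answer a set of queries privately depends on how the queries relate to one another. One would like a formula that gives this amount for every workload, and one efficient algorithm that attains it. B\l asiok, Bun, Nikolov, and Steinke~\cite{BBNS} achieved both for concentrated differential privacy and constant average error. As the error $\alpha$ decreases, their upper and lower bounds move apart by a factor of about $1/\alpha$, and they left closing this gap as an open problem.

We reduce the gap to a polylogarithmic factor, for both average and worst-case error. This requires new algorithms as well as a new lower bound.

\subsection{Background}

As in~\cite{BBNS}, we identify each element of the universe with its vector of query answers. Query release then becomes the \emph{mean point problem}: a finite set $\uni\subseteq[0,1]^m$ is public, and we must estimate the mean $\bar X$ of a private dataset $X\in\uni^n$. We equip $\R^m$ with the normalized inner product $\ip{x,y}=\frac1m\sum_q x_qy_q$ and its norm $|\cdot|$. The \emph{average error} and the \emph{worst-case error} of an algorithm $\alg$ are
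\[
\max_X\big(\E|\alg(X)-\bar X|^2\big)^{1/2}
\qquad\text{and}\qquad
\max_X\E\|\alg(X)-\bar X\|_\infty .
\]
An algorithm is $\rho$-zCDP~\cite{BS} if $\D_\gamma(\alg(X)\|\alg(X'))\le\gamma\rho$ for all $\gamma>1$ and all $X,X'$ that differ in one element. Here $\D_\gamma$ is the R\'enyi divergence. We write $\samp^2_\rho(\uni,\alpha)$ and $\samp^\infty_\rho(\uni,\alpha)$ for the least $n$ at which some $\rho$-zCDP algorithm has average, respectively worst-case, error at most $\alpha$.

Throughout, $\alpha\le1/2$ and $\rho,\eps\le1$, and $C$ denotes a large absolute constant that may change between statements. \emph{Efficient} means polynomial in $m$, $|\uni|$, $n$, and $1/\alpha$, with real arithmetic.

\subsection{Main Results}

The separation number $\sep(S,t)$ is the largest size of a subset of $S$ whose pairwise distances exceed $t$. We write $\sep_\infty(S,t)$ when distances are measured in $\|\cdot\|_\infty$. For a subspace $V$, let $S/V$ be the orthogonal projection of $S$ onto $V^\perp$. Our bounds are stated in terms of
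\[
\Lambda(\uni,\alpha)=\sup_{t\ge\alpha}\ \min_V\ \max\left\{\frac t\alpha\sqrt{\dim V},\ \frac{t^2}{\alpha^2}\sqrt{\log\sep(\uni/V,t)}\right\}.
\]

\subsubsection{Average Error}

\begin{theorem}\label{thm:ub}
There is an efficient $\rho$-zCDP algorithm, the Quotient Chaining Mechanism, that has average error at most $\alpha$ whenever
\[
n\ge \frac{C\log^{3/2}(1/\alpha)}{\sqrt\rho}\,\Lambda(\uni,\alpha/16).
\]
\end{theorem}

The choice $V=\{0\}$ recovers the bound for the Chaining Mechanism in~\cite{BBNS}, with one factor of $\log(1/\alpha)$ fewer.

\subsubsection{Instance-Optimality}

\begin{theorem}\label{thm:lb}
For every $\uni$ and $\alpha$,
\[
\samp^2_\rho(\uni,\alpha)\ge\frac{\Lambda(\uni,C\alpha)}{C\sqrt\rho\,\log(1/\alpha)}.
\]
\end{theorem}

Thus our mechanism has error $\alpha$ with $O(\log^{5/2}(1/\alpha))\cdot\samp^2_\rho(\uni,\alpha/C)$ samples. The corresponding bound in~\cite{BBNS} is $\tO(1/\alpha)\cdot\samp^2_\rho(\uni,\alpha/C)$. We can also compare errors at a fixed dataset size.

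\begin{corr}\label{cor:fixed}
There is an efficient $\rho$-zCDP algorithm whose average error, for every $\uni$ and $n$, is at most $O(\log^{5/4}(2+n\sqrt\rho))$ times that of any $\rho$-zCDP algorithm.
\end{corr}

The authors of~\cite{BBNS} noted that they knew no universe on which their Chaining Mechanism loses more than a power of $\log(1/\alpha)$. We give one. We also show that Gaussian noise cannot give a constant factor. An \emph{adaptive Gaussian mechanism} runs for finitely many rounds. In each round it chooses a map $\phi$ from $\uni$ to a Euclidean space, based on earlier observations, and observes $\sum_{x\in X}\phi(x)$ plus standard Gaussian noise. On every run, the concatenation $\Phi$ of its maps must satisfy $|\Phi(x)-\Phi(x')|^2\le2\rho$ for all $x,x'\in\uni$. The output is any function of the observations. This class contains the projection, factorization, and chaining mechanisms, and the mechanism of Theorem~\ref{thm:ub}.

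\begin{theorem}\label{thm:sep}
Let $\rho=1$ and fix any $C_0\ge1$. Each of the following holds for a sequence of universes and errors $\alpha\to0$.
\begin{enumerate}
\item[(a)] The Chaining Mechanism and the Coarse Projection Mechanism of~\cite{BBNS} need $\Omega(\alpha^{-1/2})\cdot\samp^2_\rho(\uni,\alpha/C_0)$ samples for average error $\alpha$.
\item[(b)] Every adaptive Gaussian mechanism needs $\Omega(\sqrt{\log(1/\alpha)})\cdot\samp^2_\rho(\uni,\alpha/C_0)$ samples for average error $\alpha$.
\end{enumerate}
\end{theorem}

The best exponent of the logarithm for this class therefore lies between $1/2$ and $5/2$. We do not determine it, and we leave open whether an efficient mechanism of another kind is optimal up to a constant factor.

\subsubsection{Worst-Case Error}

For nonempty $Q\subseteq[m]$, let $\uni_Q\subseteq[0,1]^Q$ be the restriction of $\uni$ to the queries in $Q$, with the inner product normalized by $|Q|$. Put
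\[
\Lambda_\infty(\uni,\alpha)=\max\left\{\max_Q\Lambda(\uni_Q,\alpha),\ \sup_{t\ge\alpha}\frac t\alpha\sqrt{\log\sep_\infty(\uni,t)}\right\}.
\]

\begin{theorem}\label{thm:infty}
There is an efficient $\rho$-zCDP algorithm that has worst-case error at most $\alpha$ whenever $n\sqrt\rho\ge C\log^C(2m/\alpha)\,\Lambda_\infty(\uni,\alpha/24)$. Conversely,
\[
\samp^\infty_\rho(\uni,\alpha)\ge\frac{\Lambda_\infty(\uni,C\alpha)}{C\sqrt\rho\,\log^{3/2}(1/\alpha)}.
\]
\end{theorem}

The gap in~\cite{BBNS} is $\log(m)/\alpha$ times a power of $\log(1/\alpha)$. We remove the factor $1/\alpha$, at the price of a larger power of $\log m$. The same algorithm competes with all $(\eps,\delta)$-differentially private algorithms, whose sample complexity we denote by $\samp^\infty_{\eps,\delta}$.

\begin{corr}\label{cor:adp}
For $0<\delta\le\eps/500$ there is an efficient $(\eps,\delta)$-differentially private algorithm that has worst-case error at most $\alpha$ whenever
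\[
n\ge C\log^C(2m/\alpha)\sqrt{\log|\uni|\log(1/\delta)}\cdot\samp^\infty_{\eps,\delta}(\uni,\alpha/C).
\]
\end{corr}

\subsubsection{Local Differential Privacy}

In a sequentially interactive $\eps$-LDP protocol, each of $n$ parties holds one element and sends one message. The message is produced by an $\eps$-differentially private randomizer, which may depend on earlier messages.

\begin{theorem}\label{thm:ldp}
There is an efficient non-interactive $\eps$-LDP protocol that has average error at most $\alpha$ whenever $\eps^2n\ge C\log^3(1/\alpha)\,\Lambda(\uni,\alpha/16)^2$. Every sequentially interactive $\eps$-LDP protocol with average error at most $\alpha$ has $\eps^2n\ge\Lambda(\uni,C\alpha)^2/(C\log^2(1/\alpha))$.
\end{theorem}

Here the gap in~\cite{BBNS} is of order $\alpha^{-2}$, up to logarithms. Their lower bound also allows a small $\delta>0$, whereas we treat only pure local privacy.

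\subsection{Related Work}

The geometric study of instance-optimality began with Hardt and Talwar~\cite{HT}. For average error, Nikolov, Talwar, and Zhang~\cite{NTZ} and Nikolov~\cite{Nik} compete with all $(\eps,\delta)$-private algorithms at every $n$, but lose powers of $\log|\uni|$. These can be polynomial in $n$ and $m$, as they are for marginals. Their mechanisms treat one subspace by noise alone and its complement by projection. We combine that idea with the chaining of~\cite{BBNS}. Kattis and Nikolov~\cite{KN} prove lower bounds from Gaussian width.

For worst-case error, Edmonds, Nikolov, and Ullman~\cite{ENU} show that factorization mechanisms are nearly optimal for large datasets, and in the non-interactive local model. For small datasets, Nikolov, Tang, and Ullman~\cite{NTU} obtain error about $n^{-2/3}$ on workloads for which the discrepancy lower bound is about $n^{-1}$. They remark that no algorithm approaching that bound is known, even offline. To our knowledge, Corollary~\ref{cor:adp} is the first polylogarithmic guarantee for worst-case error that covers small datasets.

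Our lower bound uses the determinant argument of~\cite{NTZ}, the pinning lemma~\cite{Mon,RT}, and the method behind Pisier's logarithmic bound on the $K$-convexity constant~\cite{Pis}. Our worst-case algorithm needs private multiplicative weights~\cite{HR} with relative error. Ghazi et al.~\cite{PREM} give such an algorithm under approximate privacy. To obtain one under zCDP, we combine individual charging~\cite{KMS} with the selection-only updates used by Fitzsimons~\cite{Fit} and a sparse perturbation of the input. Zou~\cite{Zou} uses a perturbation of this kind to obtain pure privacy.

\section{Preliminaries}

We write $A\lesssim B$ for $A\le CB$. From now on, $\tO$ hides powers of $\log(2m/\alpha)$. The orthogonal projections onto $V$ and $V^\perp$ are $\Pi_V$ and $\Pi_V^\perp$, and $\|\cdot\|_F$ is the Hilbert--Schmidt norm. Our arguments for average error apply to any finite subset of a Euclidean space with diameter at most $1$. Standard Gaussians are taken with respect to the inner product of the space.

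\subsection{Concentrated Differential Privacy}

We use the following facts from~\cite{BS}. R\'enyi divergence bounds add under adaptive composition. Adding Gaussian noise of variance $\sigma^2$ to a vector of sensitivity $\Delta$ is $\Delta^2/(2\sigma^2)$-zCDP. The quantity $\sup_{\gamma>1}\sqrt{\D_\gamma(P\|Q)/\gamma}$ satisfies the triangle inequality. In particular, changing $s$ elements of the input of a $\rho$-zCDP algorithm changes its output by at most $\rho s^2$ in KL divergence. Finally, $\rho$-zCDP implies $(\rho+2\sqrt{\rho\log(1/\delta)},\delta)$-differential privacy.

Call an algorithm on vectors $p\in\R^T$ \emph{$N$-stable} if $\D_\gamma(\alg(p)\|\alg(p'))\le\gamma N^2\|p-p'\|_1^2$ for all $\gamma>1$ and all $p,p'$. Applied to the empirical distribution of $X$, it is $4N^2/n^2$-zCDP.

Let $P_u$, $u\in\R$, be distributions with log-densities $\lambda_y(u)$. Comparing $\lambda_y(u)$ with the linear interpolation between $0$ and $\gamma u$ gives
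\begin{equation}\label{eq:interp}
e^{(\gamma-1)\D_\gamma(P_u\|P_0)}\le\E_{y\sim P_{\gamma u}}\exp\Big(\tfrac12\gamma(\gamma-1)u^2\sup_v|\lambda_y''(v)|\Big),
\end{equation}
where $v$ ranges between $0$ and $\gamma u$.

\subsection{Gaussian Inequalities}

Let $G$ be a standard Gaussian. Sudakov's inequality and its dual~\cite[Section 3.3]{LT} give
\begin{equation}\label{eq:sud}
t\sqrt{\log\sep(S,t)}\lesssim\E\max_{x\in S}\ip{G,x},
\qquad
\log\sep_\infty(\{Av:|v|\le1\},t)\lesssim\frac{\tau^2\log(2m)}{t^2},
\end{equation}
where $A$ is a linear map into $\R^m$ whose rows have Euclidean norm at most $\tau$.

Let $Y$ be jointly distributed with $G$, let $G''$ be an independent standard Gaussian, and let $|r|\le1$. Then
\begin{equation}\label{eq:info}
\E\ip{G,Y}\le\sqrt{2I(G;Y)\,\E|Y|^2},
\qquad
I\big(rG+\sqrt{1-r^2}\,G'';Y\big)\le r^2I(G;Y).
\end{equation}
The first holds because a distribution with mean $v$ has KL divergence at least $|v|^2/2$ from the law of $G$. The second is the decay of relative entropy along the Ornstein--Uhlenbeck semigroup, which follows from the logarithmic Sobolev inequality~\cite{Gro}.

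\section{Decompositions of the Universe}

Let $t_j=2^{-j}$. A \emph{chain} of depth $J$ consists of subspaces $\{0\}=V_0\subseteq\dots\subseteq V_J$, successively finer partitions $\{\uni\}=\cC_0,\dots,\cC_J$ of $\uni$, and a center in each cell. Writing $\pi_j(x)$ for the center of the cell of $x$ in $\cC_j$, we require that
\[
r_j(x):=\Pi_{V_j}^\perp(x-\pi_j(x))\quad\text{satisfies}\quad|r_j(x)|\le t_j .
\]
The next lemma builds a good chain without knowing the subspaces in the definition of $\Lambda$.

\begin{lemma}\label{lm:extend}
Given an integer $K\ge1$, a randomized polynomial-time algorithm extends a chain of depth $j-1$ to depth $j$ with $|\cC_j|\le K^2|\cC_{j-1}|$. For every subspace $W$ with $\sep(\uni/W,t_j/4)\le K$, it satisfies $\E[\dim V_j-\dim V_{j-1}]\le2^{11}\dim W$.
\end{lemma}

\begin{proof}
Let $t=t_j$ and start with $V=V_{j-1}$. In each cell, find a maximal set whose pairwise distances modulo $V$ exceed $t$. If all these sets have at most $2K-1\le K^2$ points, set $V_j=V$, split each cell according to the nearest point modulo $V$, and stop. Otherwise take $2K$ points of one of the sets, add the difference of a uniformly random pair of them to $V$, and repeat. There are at most $m$ steps.

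Let $W'=\Pi_{V_{j-1}}^\perp W$. The potential $\tr(\Pi_{W'}\Pi_V)$ lies in $[0,\dim W]$, so it suffices to show that each step raises it by $2^{-11}$ in expectation. For two of the $2K$ points, put $y=\Pi^\perp_{V_{j-1}}(x-x')$ and $z=\Pi_V^\perp y$. Then $t<|z|\le|y|\le4t$. Choosing this pair raises the potential by $|\Pi_{W'}z|^2/|z|^2\ge|\Pi_{W'}z|^2/(16t^2)$.

Split $\uni$ into at most $K$ classes of diameter at most $t/2$ modulo $W$. If $x,x'$ are in the same class, then $|\Pi^\perp_{W'}y|\le t/2$, and so
\[
|z|^2=\ip{z,y}\le4t\,|\Pi_{W'}z|+|z|\,t/2 .
\]
Hence $|\Pi_{W'}z|\ge t/8$. Consider the images of the $2K$ points under $\Pi_{W'}\Pi_V^\perp$. A class with $c\ge1$ of them contributes at least $\frac{c-1}2(t/8)^2$ to the sum of squared distances from their mean. Their variance is therefore at least $t^2/256$, and $\E|\Pi_{W'}z|^2\ge t^2/128$.
\end{proof}

Given a chain, let $u_j=r_{j-1}-r_j$, so that $|u_j(x)|\le3t_j$. Define
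\[
\phi(x)=\Big(\frac{u_j(x)}{3t_j\sqrt J}\Big)_{j=1}^J,\qquad
A(v_1,\dots,v_J)=3\sqrt J\sum_jt_j\Pi_{V_j}v_j,\qquad
c_j(x)=\Pi_{V_j}^\perp u_j(x).
\]
The vector $c_j(x)=\Pi^\perp_{V_j}(\pi_j(x)-\pi_{j-1}(x))$ depends only on the cell of $x$ in $\cC_j$, and
\begin{equation}\label{eq:dec}
x=\pi_0+A\phi(x)+\sum_jc_j(x)+r_J(x),\qquad|\phi(x)|\le1,\qquad\|A\|_F^2=9J\sum_jt_j^2\dim V_j .
\end{equation}

For worst-case error we need a remainder that is small on every query. We obtain this on average over a given distribution.

\begin{lemma}\label{lm:decinf}
Let $\alpha$ be a power of two, $\Lambda\ge\Lambda_\infty(\uni,\alpha)$, and $t=2^i\alpha$ with $i\ge2$. Let $\mu$ be a distribution on $\uni$. There is a partition $\cC$ of its support, with $\log|\cC|\le\tO(16^{-i}\Lambda^2)$, and a decomposition
\[
x=\E_\mu[\,x'\mid x'\text{ is in the cell of }x\,]+A\phi(x)+r(x)
\]
on the support, such that $|\phi(x)|\le2$, the rows of $A$ have norm $\tO(\alpha\Lambda)$, $\|r(x)\|_\infty\le4t^2/\alpha$, and $\E_\mu r_q(x)^2\le4t^2$ for all $q\in[m]$. They can be found efficiently, with exponentially small failure probability.
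\end{lemma}

\begin{proof}
Start with $Q=[m]$. Build a chain for $\uni_Q$ of depth $J=\max\{0,\log_2(1/t)\}$, using $K=\min\{|\uni|,\lfloor\exp(\Lambda^2(4\alpha/t_j)^4)\rfloor\}$ at level $j$. By Lemma~\ref{lm:extend} and Markov's inequality, we can repeat each extension until it adds $O(\alpha^2\Lambda^2/t_j^2)$ dimensions. Then $\log|\cC_J|\lesssim16^{-i}\Lambda^2$ and $\|A\|_F\lesssim J\alpha\Lambda$ in~\eqref{eq:dec}.

With our normalization, $\|A\|_F^2$ is the average squared norm of a row. So at least half of the $q\in Q$ have both row norm at most $2\|A\|_F$ and $\E_\mu r_J(x)_q^2\le4t^2$. Keep the decomposition on these coordinates, delete them from $Q$, and repeat. This takes $g\le1+\log_2m$ rounds. Concatenate the maps $\phi$, divide them by $\sqrt g$, and multiply the rows by $\sqrt g$. We get $x=c(x)+A\phi(x)+e(x)$ on all coordinates, where $|\phi|\le1$, $\E_\mu e_q^2\le4t^2$, and $c$ takes $\exp(O(g16^{-i}\Lambda^2))$ values.

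Let $b=t^2/\alpha=4^i\alpha$. Take maximal $b$-separated subsets of $\uni$ and of $A\phi(\uni)$ in $\|\cdot\|_\infty$. The logarithms of their sizes are $\tO(16^{-i}\Lambda^2)$, by the definition of $\Lambda_\infty$ and by~\eqref{eq:sud}. Partition according to $c(x)$ and the nearest points to $x$ and $A\phi(x)$ in these two sets. On a cell, $c$ is constant and each $e_q$ varies by at most $4b$. Finally, subtract from $\phi$ and $e$ their conditional expectations on the cell.
\end{proof}

\section{Algorithms for Concentrated Differential Privacy}

\subsection{The Quotient Chaining Mechanism}\label{sec:qcm}

Let $N=n\sqrt\rho$, fix a depth $J$, and put $\sigma=\sqrt J/N$. Bars denote averages over the dataset.
\begin{enumerate}
\item Build a chain without looking at the data. At level $j$, run Lemma~\ref{lm:extend} for every $K\le|\uni|$, and keep the extension that minimizes $\kappa_j=\sigma^2(\dim V_j-\dim V_{j-1})+\sigma\sqrt{\log K}$.
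\item Release $y=\bar\phi+\xi$, where $\xi$ is Gaussian with variance $2/N^2$ in each direction.
\item For each $j$, find by linear programming the point $\hat c_j$ of the convex hull of $c_j(\uni)$ that is closest to $3t_j\sqrt J\,\Pi_{V_j}^\perp y_j$ in the seminorm
\[
\|v\|_{(j)}=\sum_{i\le j}\max_{x,x'\in\uni}\ip{c_i(x)-c_i(x'),v}.
\]
Output $\pi_0+Ay+\sum_j\hat c_j$.
\end{enumerate}
Only step 2 uses the data, and it is $\rho$-zCDP.

\begin{lemma}\label{lm:err}
Given the chain, the squared average error is at most $C(t_J^2+\sum_jt_j^2\kappa_j)$. More precisely, the error is at most $t_J+C(\sum_jt_j^2\kappa_j)^{1/2}$. Moreover,
\begin{equation}\label{eq:kappa}
\E\kappa_j\lesssim\min_W\Big(\sigma^2\dim W+\sigma\sqrt{\log\sep(\uni/W,t_j/4)}\Big).
\end{equation}
This holds for any noise with $\E e^{\ip{\xi,v}}\le e^{C|v|^2/N^2}$ for all $v$.
\end{lemma}

\begin{proof}
Inequality~\eqref{eq:kappa} is immediate from Lemma~\ref{lm:extend}. By~\eqref{eq:dec}, the error vector is $A\xi+\sum_jv_j-\bar r_J$, where $v_j=\hat c_j-\bar c_j$. We have $|\bar r_J|\le t_J$ and $\E|A\xi|^2\lesssim\sigma^2\sum_jt_j^2\dim V_j$.

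Let $\zeta_j=3t_j\sqrt J\,\Pi^\perp_{V_j}\xi_j$. Since $\bar c_j$ is feasible in step 3, $\|v_j\|_{(j)}\le2\|\zeta_j\|_{(j)}$. Each $v_i$ is a convex combination of differences $c_i(x)-c_i(x')$. So, by the usual bound on a maximum of subgaussian variables,
\[
\E\Big|\sum_jv_j\Big|^2\le2\,\E\sum_j\sum_{i\le j}|\ip{v_i,v_j}|\le4\sum_j\E\|\zeta_j\|_{(j)}
\lesssim\sigma\sum_j\sum_{i\le j}t_jt_i\sqrt{\log|\cC_i|}.
\]
Write $\dim V_j$ and $\log|\cC_i|$ as sums of their increments and sum the geometric series. Both contributions are $O(\sum_jt_j^2\kappa_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Take $J=\lceil\log_2(2/\alpha)\rceil$ and $\Lambda=\Lambda(\uni,\alpha/16)$. All scales $t_j/4$ are at least $\alpha/16$, so~\eqref{eq:kappa} gives $t_j^2\,\E\kappa_j\lesssim\alpha^2(\sigma^2\Lambda^2+\sigma\Lambda)$. The error is at most
\[
\alpha/2+C\alpha\big(J^2\Lambda^2/N^2+J^{3/2}\Lambda/N\big)^{1/2}.
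\]
This is at most $\alpha$ once $N$ is a large multiple of $J^{3/2}\Lambda$.
\end{proof}

\subsection{Multiplicative Weights with Relative Error}

We want to charge an element of the universe only for the selected queries that contain it. The difficulty is that an element also affects the queries that are not selected, which matters for R\'enyi divergences of high order. A small perturbation of the input controls this effect.

Consider a process with parameter $\theta\in\R^{\mathcal I}$ and a bounded number of rounds. In each round, the history determines finitely many options $o$, with sets $S_o\subseteq\mathcal I$ and weights $w_o>0$. The process selects $o$ with probability proportional to $w_o\exp(\sum_{i\in S_o}\theta_i)$. Let $P_\theta$ be the law of the transcript. Let $v$ be a sum of $K$ independent uniformly random coordinate vectors $e_i$, where $\Pr(K=k)=2^{-k-1}$ for $k\ge0$, and put $\widetilde P_\theta=\E_vP_{\theta-v}$.

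\begin{lemma}\label{lm:smooth}
Suppose that on every transcript the index $i$ lies in at most $H$ selected sets, where $H\ge\max\{1,\log(2|\mathcal I|)\}$. Then $\D_\gamma(\widetilde P_{\theta+ue_i}\|\widetilde P_\theta)\le14\gamma u^2H$ for all $\theta$, $u$, and $\gamma>1$.
\end{lemma}

\begin{proof}
Fix a transcript $y$ and let $\lambda(u)=\log P_{\theta+ue_i}(y)$. Let $h\le H$ be the number of selected sets containing $i$. Let $\Gamma(u)$ be the sum, over the rounds of $y$, of the conditional probability under $\theta+ue_i$ of selecting such a set. Differentiation gives $\lambda'=h-\Gamma$ and $0\le\Gamma'\le\Gamma$. Hence $\lambda(-1)-\lambda(0)\ge(1-1/e)\Gamma(0)-H$, and
\begin{equation}\label{eq:shift}
e^{\Gamma(0)/2}P_\theta(y)\le e^HP_{\theta-e_i}(y).
\end{equation}
Summing over $y$ shows that $\E e^{\Gamma/2}\le e^H$ at every value of the parameter.

Suppose $\gamma|u|\le1/2$. Then $|\lambda''|\le2\Gamma(\gamma u)$ between $0$ and $\gamma u$. By~\eqref{eq:interp} and Jensen's inequality, $\D_\gamma(P_{\theta+ue_i}\|P_\theta)\le2\gamma u^2H$. The bound passes to $\widetilde P$ because $e^{(\gamma-1)\D_\gamma}$ is jointly convex.

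Suppose $\gamma|u|>1/2$. From $\Gamma/2\le2H+e^{\Gamma/2-2H}$ and~\eqref{eq:shift} we get
\[
|\partial_iP_\theta(y)|\le(H+\Gamma(0))P_\theta(y)\le5HP_\theta(y)+2e^{-H}P_{\theta-e_i}(y).
\]
Average over $v$. Since $\widetilde P_\theta=\frac12P_\theta+\frac1{2|\mathcal I|}\sum_l\widetilde P_{\theta-e_l}\ge e^{-H}\widetilde P_{\theta-e_i}$, we obtain $|\partial_i\log\widetilde P_\theta(y)|\le7H$. The divergence is therefore at most $7H|u|\le14\gamma u^2H$.
\end{proof}

\begin{lemma}\label{lm:mw}
Let $T$ be finite and $\beta,w,\delta\in(0,1]$. Fix a rule that assigns $m$ functions $g:U\to[-1,1]$ to every positive measure $\mu$ on a subset $U\subseteq T$. There is an algorithm on inputs $p\in\R^T$ that outputs such a pair $(U,\mu)$ and is $N$-stable, with
\[
N\lesssim\frac{\sqrt{\log(2|T|)}}{\beta}\,\log^{C}\frac{4m\log(2|T|)}{\beta\delta}.
\]
If $p\ge0$ and $p(T)\le w$, then with probability at least $1-\delta$ we have $p(T\setminus U)\le w/2$ and $\mu(U)\le3$, and every $g$ assigned to $\mu$ satisfies
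\begin{equation}\label{eq:rel}
\Big|\sum_{x\in U}g(x)(p(x)-\mu(x))\Big|\le2\sum_{x\in U}g(x)^2\mu(x)+\beta .
\end{equation}
The running time and the number of calls to the rule are polynomial in $m,|T|,1/\beta$.
\end{lemma}

\begin{proof}
Let $B=\lceil\log_2(8/\beta)\rceil$, $\beta_0=\beta/(4B)$, $L=\log(4B|T|)$, and $R=\lceil4L/\beta_0\rceil+1$. A \emph{test} is a pair $(F,\zeta)$ with $F\subseteq U$, and its score is
\[
s=\zeta p(F)-(\zeta+2\zeta^2)\mu(F).
\]
For each $g$ assigned to the current $\mu$, expand its positive and negative parts in binary, writing $1=0.11\ldots$\,. For each part and each $j\le B$, include the tests $(F,\pm2^{-j})$, where $F$ is the set on which digit $j$ is one. Include also the test $(U,-1/4)$ and an option \textsc{stop} of score $\beta_0/2$.

Start with $U=T$ and $\mu\equiv w/|T|$. For at most $R$ rounds, select an option with probability proportional to $e^{\eta s}$, where $\eta=C\log(RBm/\delta)/\beta_0$. If it is \textsc{stop}, halt. If it is $(F,\zeta)$, multiply $\mu$ by $e^\zeta$ on $F$, charge $\zeta^2$ to each element of $F$, and delete from $U$ the elements whose total charge has reached $4L$. This is a process of the form above, with $2B|T|$ indices $(x,\zeta)$ and parameters $\theta_{x,\zeta}=\eta\zeta p(x)$. We run its perturbed version.

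\emph{Privacy.} The index $(x,\zeta)$ is selected at most $5L/\zeta^2$ times. By Lemma~\ref{lm:smooth} and the triangle inequality, the algorithm is $2B\eta\sqrt{70L}$-stable.

\emph{Accuracy.} The perturbation changes each exponent by at most $K$. So with probability at least $1-\delta$, every selected option has score within $\beta_0/4$ of the best. In particular, every selected test has $s\ge\beta_0/4$. Consider
\[
\Psi=\sum_{x\in U}\Big(p(x)\log\frac{p(x)}{\mu(x)}-p(x)+\mu(x)\Big).
\]
Its terms are nonnegative, so deletions do not increase it. Initially $\Psi\le wL$. An update lowers it by $\zeta p(F)-(e^\zeta-1)\mu(F)\ge s+\zeta^2\mu(F)$. This is at least $\beta_0/4$, so \textsc{stop} is selected within $R$ rounds. It is also at least $\zeta^2p(F)/2$, because $\zeta^2p(F)=\zeta s+\zeta^2(1+2\zeta)\mu(F)$. The total charge weighted by $p$ is thus at most $2wL$, which gives $p(T\setminus U)\le w/2$.

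When the algorithm stops, all scores are at most $\beta_0$. The test $(U,-1/4)$ gives $\mu(U)\le3$. The other tests give $2^{-j}|p(F)-\mu(F)|\le2\cdot4^{-j}\mu(F)+\beta_0$. Sum this over the $2B$ digit sets of $g$, using $\sum4^{-j}\mathbf 1_F\le g^2$. The remaining digits contribute at most $4\cdot2^{-B}\le\beta/2$, and~\eqref{eq:rel} follows.
\end{proof}

\subsection{The Mechanism for Worst-Case Error}

We prove the upper bound in Theorem~\ref{thm:infty}. Lemma~\ref{lm:decinf} needs a distribution, and Lemma~\ref{lm:mw} will find one that can stand in for the data. We use them to pass to successively smaller universes.

It suffices to give an $\tO(\Lambda)$-stable algorithm with error $12\alpha$, when $\alpha$ is a power of two and $\Lambda\ge\max\{1,\Lambda_\infty(\uni,\alpha)\}$. Indeed, if $\Lambda_\infty(\uni,\alpha)<\sqrt{\log2}$, then any point of $\uni$ is an $\alpha$-accurate answer. Otherwise we use the largest $\Lambda$ that $n$ and $\rho$ allow, capped at $C\sqrt m/\alpha$. The cap is harmless, since taking $V=\R^Q$ for $t<1$ and using a grid shows that $\Lambda_\infty\lesssim\sqrt m/\alpha$. Translate $\uni$ so that it contains $0$. Then $\|x\|_\infty\le\min\{1,2\alpha\Lambda\}$ on $\uni$.

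A \emph{type} is a public distribution on $\uni$. We extend functions on $\uni$ to types by taking expectations. After stage $i$ we hold a public set of types $T_i$ and private nonnegative weights $p_i$ of total mass at most $1$. What remains to be estimated is $\sum_\nu p_i(\nu)\E_\nu x$.

In stage $1$, round the data to a maximal $\alpha$-separated subset of $\uni$ in $\|\cdot\|_\infty$. Let $T_1$ be the point masses on this subset and $p_1$ the empirical distribution. Then $\log|T_1|\le\Lambda^2$.

Let $i^*\ge2$ be the first index at which the bound on $\log|\cC|$ in Lemma~\ref{lm:decinf} is less than $\log2$. Then $4^{i^*}=\tO(\Lambda)$. Put $s=\lceil\log_2(i^*/\alpha)\rceil$ and $\alpha'=\alpha/(si^*)$. In stage $i=2,\dots,i^*$, set
\[
t=2^i\alpha,\qquad\lambda=\alpha'/(4t^2),\qquad\beta=\lambda\alpha',
\]
and call Lemma~\ref{lm:mw} $s$ times. The first call is on $p=p_{i-1}$ with $w=1$. Each later call is on the types deleted by the previous call, with $w$ halved. The types deleted by the last call are discarded. The rule applies Lemma~\ref{lm:decinf} to the mixture $\bar\mu=\sum_{\nu\in U}\mu(\nu)\nu/\mu(U)$ and returns the functions $\nu\mapsto\lambda r_q(\nu)$, which are bounded by $1$. Its random coins are fixed in advance.

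Let a call return $(U,\mu)$, with its decomposition. Then
\[
\sum_{\nu\in U}p(\nu)\E_\nu x=\sum_{S\in\cC}\Big(\sum_{\nu\in U}p(\nu)\nu(S)\Big)\E_{\bar\mu}[x\mid S]+A\sum_{\nu\in U}p(\nu)\phi(\nu)+\sum_{\nu\in U}p(\nu)r(\nu).
\]
We treat the three terms as follows.
\begin{enumerate}
\item For each cell $S$, add the type $\bar\mu(\cdot\mid S)$ to $T_i$, with the weight in parentheses.
\item Release $\sum p(\nu)\phi(\nu)$ with Gaussian noise and apply $A$. By the bound on the rows of $A$, error $\alpha'$ in every coordinate is achieved with high probability by an $\tO(\Lambda)$-stable release.
\item Estimate the last term by $\sum\mu(\nu)r(\nu)$. By Jensen's inequality, $\sum\mu(\nu)r_q(\nu)^2\le12t^2$. So by~\eqref{eq:rel}, the error in each coordinate is at most $24\lambda t^2+\beta/\lambda=7\alpha'$.
\end{enumerate}
In stage $i^*$ each call creates at most one type, so $|T_{i^*}|\le s$. Release $p_{i^*}$ with Gaussian noise. Since $\|x\|_\infty\le2\alpha\Lambda$, an $\tO(\Lambda)$-stable release gives error $\alpha$.

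The rounding, the discarded types, the Gaussian releases in step 2, and the final release each contribute at most $\alpha$ to the error. Step 3 contributes at most $7\alpha$ in total. Choose the failure probabilities to sum to at most $\alpha$, undo the translation, and clip the output to $[0,1]^m$. The expected error is at most $12\alpha$.

For privacy, note that in stage $i$ we have $1/\beta=\tO(4^i)$ and $\sqrt{\log(2|T_{i-1}|)}=\tO(4^{-i}\Lambda+1)$. Each call is therefore $\tO(\Lambda)$-stable. Given the transcript, $p_i$ is obtained from $p_{i-1}$ by a linear map that does not increase $\|\cdot\|_1$. There are $\tO(1)$ calls and releases, so composition finishes the proof. All the size and norm bounds used here can be checked from public information. If one fails, the algorithm halts, so it is private for every $\uni$. \qed

\section{Algorithms for Local Differential Privacy}

The local point release of~\cite[Section 5.1]{BBNS}, based on~\cite{DJW}, is an efficient $\eps$-private randomizer. It maps a vector $v$ with $|v|\le1$ to a vector that has mean $v$ and is $O(1/\eps)$-subgaussian. Let each party apply it to $\phi(x)$. The average of the messages is $\bar\phi+\xi$, where $\xi$ satisfies the hypothesis of Lemma~\ref{lm:err} with $N=\eps\sqrt n$. The server performs steps 1 and 3 of Section~\ref{sec:qcm}. The proof of Theorem~\ref{thm:ub} now gives the upper bound in Theorem~\ref{thm:ldp}.

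\section{Lower Bounds}

Let $Z=\uni-\uni$. A \emph{$(k,\alpha,\kappa)$-estimator} is a randomized map $\mathcal M$ on $Z^k$ with two properties. It satisfies $\E|\mathcal M(z)-\bar z|^2\le\alpha^2$ for all $z$, and changing one entry of $z$ changes its output by at most $\kappa$ in KL divergence. By choosing preimages and projecting, an estimator for $\uni$ gives one for each $\uni/V$.

\begin{lemma}\label{lm:red}
A $\rho$-zCDP algorithm with average error $\alpha$ gives $(k,4\alpha,2N^2/k^2)$-estimators for all $k\le N:=\max\{1,n\sqrt\rho\}$. A sequentially interactive $\eps$-LDP protocol with average error $\alpha$ gives $(k,7\alpha,2N^2/k^2)$-estimators for all $k\le N:=\max\{1,4\eps\sqrt n\}$.
\end{lemma}

\begin{proof}
Write $z_i=x_i-x_i'$ in a fixed way. In the central model, let $s=\lfloor n/k\rfloor\ge n/(2k)$. Run the algorithm on $s$ copies of each $x_i$, padded with a fixed point, and likewise on the $x_i'$. Output $n/(sk)$ times the difference. The error is at most $4\alpha$, and the divergence is at most $2\rho s^2$.

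In the local model, run the protocol on $n$ independent uniform samples from $x_1,\dots,x_k$, do the same for the $x_i'$, and subtract. By~\cite[Theorem 1]{DJW}, an $\eps$-private randomizer maps two distributions at total variation distance $d$ to distributions with KL divergence at most $4(e^\eps-1)^2d^2\le12\eps^2d^2$. The chain rule bounds the total divergence by $24n\eps^2/k^2$. The error is at most $2(\alpha+\Delta/\sqrt n)$, where $\Delta=\diam\uni$.

To bound $\Delta$, give each party an independent uniform choice between two points at distance $\Delta$. Given all messages, the choices remain independent, and each has variance at least $\Delta^2e/(1+e)^2\ge\Delta^2/6$. Hence $\Delta^2/n\le6\alpha^2$.
\end{proof}

\subsection{Large Scales}

The \emph{overlap} of two distributions is $\int\min\{dP,dQ\}$. By the Bretagnolle--Huber inequality, it is at least $c_1:=e^{-8}/2$ if their KL divergence is at most $8$.

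\begin{lemma}\label{lm:det}
Let $\mathcal M$ be a randomized map on $Z^k$ with $\E|\mathcal M(z)-\bar z|\le\alpha$ for all $z$. Suppose that inputs differing in one entry give outputs with overlap at least $c_1$. Then for each $1\le D\le k$ there is a subspace $V$ with $\dim V<D$ and $\diam(\uni/V)\le\alpha k/(c_1\sqrt D)$.
\end{lemma}

\begin{proof}
Choose $z_1,\dots,z_D\in Z$ in turn, each as far as possible from the span of the earlier ones. Let $V$ be the span of the first $D-1$, and assume $t=\diam(\uni/V)>0$. The vectors span a $D$-dimensional space $E$, and their determinant in $E$ is at least $t^D$ in absolute value.

Run $\mathcal M$ on $(\pm z_1,\dots,\pm z_D,0,\dots,0)$ with uniform signs. Let $e$ be the projection of its error onto $E$, and let $\Sigma=\alpha\,\E[ee^\top/|e|]$, with $0/0=0$. Then $\tr\Sigma\le\alpha^2$. Flipping sign $i$ moves the mean by $2z_i/k$. So the overlap bound and Cauchy--Schwarz give, for every $u\in E$,
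\[
c_1|\ip{u,z_i}|/k\le\E|\ip{u,e}|\le\ip{u,\Sigma u}^{1/2}.
\]
Thus $\Sigma$ is invertible on $E$ and $|\Sigma^{-1/2}z_i|\le k/c_1$. By Hadamard's inequality and the AM--GM inequality, $t^D\le(k/c_1)^D(\det\Sigma)^{1/2}\le(k/c_1)^D(\alpha^2/D)^{D/2}$.
\end{proof}

\subsection{One Intermediate Scale}

The following lemma is the main step. We show that a high-dimensional separated set would let the estimator reveal much information about a Gaussian vector that generates its inputs. Pinning shows that it cannot.

\begin{lemma}\label{lm:scale}
Let $q$ be a sufficiently large constant integer, let $t\ge q^{3/2}\alpha$, and let $k=\lfloor t^2/(q^3\alpha^2)\rfloor$. Suppose there is a $(k,\alpha,\kappa)$-estimator with $\kappa\ge1$. Let $T=\{z\in Z:|z|\le t\}$. Then there is a subspace $W$ with
\[
\dim W\lesssim\kappa t^2/\alpha^2,\qquad\log\sep(T/W,t/2)\lesssim\kappa\log^2(t/\alpha).
\]
\end{lemma}

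\begin{proof}
\emph{Step 1: pinning.} Let $z\in T$ be jointly distributed with a standard Gaussian $G$, with $I(G;z)\le q\kappa$. Put $\beta^2=\E|\E[z\mid G]|^2$. We claim that
\begin{equation}\label{eq:pin}
\E\ip{G,z}\le7t\sqrt\kappa\,(1+\beta/\alpha).
\end{equation}
Take copies of $z$ that are independent given $G$. Run the estimator independently on $q^2$ disjoint batches of $k$ copies, and call the outputs $Y_1,\dots,Y_{q^2}$. The number of copies used is $K=q^2k\le t^2/(q\alpha^2)$.

The sequence $h(j)=H(z_{j+1}\mid z_1,\dots,z_j)-H(z_1\mid G)$ is nonincreasing and lies in $[0,q\kappa]$. Hence $h(j)-h(j+k)\le\kappa$ for some $j\le(q-1)k$. Let $U$ consist of $j$ further copies. If $z_1,\dots,z_k$ is the first batch and $z_{-i}$ is this batch without $z_i$, then
\begin{align*}
I(G;Y_1\mid U)\le I(z_1,\dots,z_k;Y_1\mid U)
&\le\sum_i\big(H(z_i\mid U)-H(z_i\mid z_{-i},Y_1,U)\big)\\
&=\sum_i\big(I(z_i;z_{-i}\mid U)+I(z_i;Y_1\mid z_{-i},U)\big)\le2k\kappa .
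\end{align*}
In the last step, the first term equals $h(j)-h(j+k-1)$, and the second is at most $\kappa$ by convexity of the KL divergence. The outputs are independent given $G$ and $U$. So their mean $\bar Y$ satisfies
\[
I(G;\bar Y)\le I(G;U)+q^2I(G;Y_1\mid U)\le3K\kappa .
\]
Let $\bar z$ be the mean of all $K$ inputs. Then $\E|\bar z-\bar Y|^2\le\alpha^2$, $\E|\bar z|^2\le\beta^2+t^2/K$, and $I(G;\bar z-\bar Y)\le Kq\kappa$. By~\eqref{eq:info},
\[
\E\ip{G,z}=\E\ip{G,\bar z-\bar Y}+\E\ip{G,\bar Y}\le\alpha\sqrt{2Kq\kappa}+\Big(\beta+\frac t{\sqrt K}+\alpha\Big)\sqrt{6K\kappa}.
\]
The bound on $K$ gives~\eqref{eq:pin}.

\emph{Step 2: isolating the linear part.} Let $\ell=\lceil\log_2(t/\alpha)\rceil$. Fix a real odd Schwartz function $\varphi$ with $\int\varphi(s)\sin(\omega s)\,ds=\omega$ for $|\omega|\le1$. It exists by Fourier inversion. Then $\int\varphi(s)f(s/\ell)\,ds=f'(0)/\ell$ for every trigonometric polynomial $f$ of degree at most $\ell$. Sample $s$ with density proportional to $|\varphi|$, and put $S=\operatorname{sign}\varphi(s)$ and $R=\frac12\sin(s/\ell)$. For absolute constants $a,b>0$,
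\[
\E[SR]=a/\ell,\qquad\E R^2\le b/\ell^2,\qquad|\E[SR^d]|\le2^{-\ell}\quad(d\ne1).
\]
Indeed, the last expectation vanishes for $d\le\ell$, and $|R|\le1/2$.

Put $L=q\kappa\ell^2/b$, which is at least $1$ for large $q$. Let $x\in T$ be jointly distributed with a standard Gaussian $G'$, with $I(G';x)\le L$, and let $A=\E[xG'^\top]$. With $(S,R)$ and a standard Gaussian $G''$ drawn independently, define
\[
G=RG'+\sqrt{1-R^2}\,G'',\qquad z=Sx\in T .
\]
Then $G$ is a standard Gaussian independent of $(S,R)$. By~\eqref{eq:info}, $I(G;z)\le I(G;x\mid S,R)\le L\,\E R^2\le q\kappa$.

Let $\sum_dF_d$ be the expansion of $g\mapsto\E[x\mid G'=g]$ by Hermite degree. Then $F_1(g)=Ag$, $\sum_d\E|F_d(G)|^2\le t^2$, and $\E[z\mid G]=\sum_d\E[SR^d]F_d(G)$. Therefore $\E\ip{G,z}=\frac a\ell\tr A$ and $\beta\le\frac a\ell\|A\|_F+\alpha$. Now~\eqref{eq:pin} gives
\begin{equation}\label{eq:trace}
\tr A\le\eta t\sqrt L+\sqrt D\,\|A\|_F,\qquad\text{where }\ \eta=\frac{14\sqrt b}{a\sqrt q},\quad D=\frac{49\kappa t^2}{\alpha^2}.
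\end{equation}

\emph{Step 3: duality.} Mutual information is convex in the conditional law of $x$ given $G'$. So the matrices $A$ that arise in Step 2 form a convex set. By~\eqref{eq:trace} and the minimax theorem, there is one operator $B$ with $\|B\|_F\le\sqrt D$ such that $\tr((\mathrm{Id}-B)A)\le\eta t\sqrt L$ for all of them. A random variable with at most $e^L$ values has $I(G';x)\le L$. Hence every $T'\subseteq T$ with $\log|T'|\le L$ satisfies
\[
\E\max_{x\in T'}\ip{G',(\mathrm{Id}-B)x}\le\eta t\sqrt L .
\]
Let $W$ be the span of the left singular vectors of $B$ with singular value above $1/8$. Then $\dim W\le64D$ and $|(\mathrm{Id}-B)v|\ge|\Pi_W^\perp v|-|v|/8$. If the points of $T'$ are more than $t/2$ apart modulo $W$, their images under $\mathrm{Id}-B$ are more than $t/4$ apart. For large $q$, Sudakov's inequality then gives $\log|T'|\le L/4$. Since $\log\lfloor e^L\rfloor>L/4$, no such set has $\lfloor e^L\rfloor$ points. Thus $\log\sep(T/W,t/2)\le L$.
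\end{proof}

\subsection{All Scales}

\begin{prop}\label{prop:all}
Let $N\ge1$, and suppose there are $(k,\alpha,2N^2/k^2)$-estimators for all $k\le N$. Then $\diam\uni\lesssim\alpha N$, and for every $t\ge C\alpha$ there is a subspace $V$ with
\begin{equation}\label{eq:all}
\dim V\lesssim\frac{\alpha^2N^2}{t^2},\qquad\log\sep(\uni/V,t)\lesssim\frac{\alpha^4N^2}{t^4}\log^2\frac t\alpha .
\end{equation}
\end{prop}

\begin{proof}
Lemma~\ref{lm:det} applies with $k=\lfloor N\rfloor$, and $D=1$ bounds the diameter. Let $\tau_0=q^{3/2}\alpha\sqrt N$. For $t\ge\tau_0$ take $D=\lceil\alpha^2N^2/(c_1t)^2\rceil$, which is at most $\lfloor N\rfloor$ for large $q$. This gives~\eqref{eq:all} with $\sep(\uni/V,t)=1$.

Let $V_0$ be the subspace for $t=\tau_0$, and let $\tau_i=2^{-i}\tau_0$. As long as $\tau_i\ge q^{3/2}\alpha$, apply Lemma~\ref{lm:scale} to $\uni/V_i$ at scale $\tau_i$, and put $V_{i+1}=V_i+W$. The required $k$ is at most $N$, and $2\le\kappa\lesssim\alpha^4N^2/\tau_i^4$. The set $\uni/V_i$ is covered by $\sep(\uni/V_i,\tau_i)$ translates of the set $T$ in that lemma. So
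\[
\sep(\uni/V_{i+1},\tau_{i+1})\le\sep(\uni/V_i,\tau_i)\cdot\sep(T/W,\tau_i/2).
\]
The increments of the dimension and of the logarithm of the separation number obey~\eqref{eq:all} with $t=\tau_i$. Summing them proves~\eqref{eq:all} for $\tau_{i+1}\le t<\tau_i$ with $V=V_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb} and of the lower bound in Theorem~\ref{thm:ldp}]
Apply Lemma~\ref{lm:red} and Proposition~\ref{prop:all}. If $N=1$, then $\diam\uni\le C\alpha$ and $\Lambda(\uni,C\alpha)=0$. Otherwise~\eqref{eq:all} gives $\Lambda(\uni,C\alpha)\lesssim N\log(1/\alpha)$, since scales $t\ge1$ contribute nothing.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Rescale so that $\diam\uni=1$, and let $N=n\sqrt\rho$. Build a chain for each $0\le J\le\lceil\log_2(2+N)\rceil$, and use the one with the least $t_J^2+\sum_jt_j^2\kappa_j$. Suppose some $\rho$-zCDP algorithm has error $\alpha$. Then $\alpha\gtrsim1/\max\{1,N\}$. If $\alpha$ exceeds a small constant, $J=0$ suffices. Otherwise $N>1$, and we consider the largest allowed $J$ with $t_J\ge C\alpha$. It has $t_J\lesssim\alpha$. By Lemma~\ref{lm:err} and~\eqref{eq:all}, the squared error is at most a constant times
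\[
\alpha^2\big(1+J^2+J^{3/2}\log(1/\alpha)\big)\lesssim\alpha^2\log^{5/2}(2+N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:infty}]
Start from an algorithm with worst-case error $\alpha$. The maps built in Lemma~\ref{lm:red} have expected $\|\cdot\|_\infty$ error at most $4\alpha$. So Lemma~\ref{lm:det} applies to every $\uni_Q$. Taking $|Q|=1$ shows that the $\|\cdot\|_\infty$ diameter of $\uni$ is $O(\alpha N)$. This settles the case $N=1$, so let $N=n\sqrt\rho$.

Take the coordinatewise median of $r=O(\log(1/\alpha))$ runs and clip it to $[-1,1]^m$. This gives $(k,18\alpha,2rN^2/k^2)$-estimators for every $\uni_Q$. Use these where the proof of Proposition~\ref{prop:all} calls Lemma~\ref{lm:scale}. Both bounds in~\eqref{eq:all} are multiplied by $O(r)$, and so $\Lambda(\uni_Q,C\alpha)\lesssim N\log^{3/2}(1/\alpha)$.

The other term of $\Lambda_\infty$ is bounded by packing, as in~\cite{BBNS}. Let $t\ge32\alpha$, and let $S\subseteq\uni$ be $t$-separated in $\|\cdot\|_\infty$ with $|S|\ge2$. The diameter bound gives $t\lesssim\alpha n$, so $s=\lceil32\alpha n/t\rceil\lesssim\alpha n/t$. Put $s$ copies of a uniform element of $S$ into an otherwise fixed dataset. The output identifies the element with probability at least $15/16$. By Fano's inequality, $\log|S|\lesssim\rho s^2\lesssim\alpha^2N^2/t^2$.
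\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:adp}]
Suppose an $(\eps,\delta)$-private algorithm has worst-case error $\alpha$ with $n$ samples. Let $N=\max\{1,\eps n\}$, and use the construction of Lemma~\ref{lm:red} with $k=\lfloor N\rfloor$. Changing one entry changes at most $4/\eps$ elements over the two runs. By group privacy the map is $(4,1/2)$-differentially private, so its overlaps are at least $e^{-4}/2$. Lemma~\ref{lm:det} therefore applies to every $\uni_Q$.

As above, this bounds the $\|\cdot\|_\infty$ diameter by $O(\alpha N)$, and it bounds the contribution of scales $t\ge C\alpha\sqrt N$ to $\Lambda(\uni_Q,C\alpha)$ by $O(N)$. At smaller scales take $V=\{0\}$. We conclude that $\Lambda_\infty(\uni,C\alpha)\lesssim\eps n\sqrt{\log|\uni|}$, the left side being zero if $N=1$. Now apply Theorem~\ref{thm:infty} with $\rho=\eps^2/(9\log(1/\delta))$.
\end{proof}

\appendix
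\section{Proof of Theorem~\ref{thm:sep}}

Here $e_1,\dots,e_M$ are orthonormal and $M$ is a power of two. The Hadamard code in $\{0,1\}^M$ is isometric to $\{e_v/2\}$. By repeating and padding coordinates, both universes below can therefore be realized by counting queries.

\begin{lemma}\label{lm:fano}
Let $v_1,\dots,v_k$ be uniform on $[M]$, where $M\ge\max\{4k^2,2^{10}\}$. If $Y\in\R^M$ satisfies $\frac1k\sum_iI(v_i;Y)\le\frac1{10}\log M$, then $\E|Y-\frac1k\sum_ie_{v_i}|^2\ge1/(8k)$.
\end{lemma}

\begin{proof}
List the $2k$ largest coordinates of $Y$, and let $h$ count the $i$ for which $v_i$ is not listed. By Fano's inequality for lists, $v_i$ is listed with probability at most $(I(v_i;Y)+\log2)/\log(M/2k)$. So $\E h\ge k/2$. If all unlisted coordinates are at most $1/(2k)$, the squared error is at least $h/(4k^2)$. Otherwise at least $k$ listed coordinates exceed $1/(2k)$ although their true value is zero, and the same bound holds.
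\end{proof}

Both lower bounds divide the dataset into equal blocks. We choose the universes so large that the packing bound~\cite[Theorem 1.4]{BBNS} forces $n$ to exceed the number of blocks. Fixing fewer than half of the elements then makes the rest divisible into equal blocks, and at most doubles the error.

\paragraph{Part (a).}
Let $k$ be large, $d$ much larger than $k^2$, and $\alpha=1/(12k)$. Take a code $w_1,\dots,w_M\in\{0,1\}^d$ with relative distance at least $1/3$ and $\log M\gtrsim d$. Let
\[
\uni=\Big\{\Big(\sqrt{1-1/k}\;w_v,\ \frac{e_v}{2\sqrt k}\Big):v\in[M]\Big\},
\]
with the normalized inner product on the first block. Gaussian noise on the first block has squared error $O(d/n^2)$. The projection mechanism~\cite{NTZ} on the second has squared error $O(\sqrt{\log M}/(kn))$. Hence $\samp_1^2(\uni,\alpha/C_0)\lesssim C_0^2k\sqrt d$.

All distances in $\uni$ exceed $1/2$, so every net used by the two mechanisms of~\cite{BBNS} is $\uni$ itself. Their output is thus a function of $Y=\bar X+\sigma G$, with $\sigma\gtrsim1/n$. Fill $k$ equal blocks of the dataset with independent uniform points $v_1,\dots,v_k$. The two components of $\bar X$ have total variance at most $1/k$ and $1/k^2$. By the capacity bound for Gaussian channels,
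\[
\sum_iI(v_i;Y)\le\frac d2\log\Big(1+\frac1{kd\sigma^2}\Big)+\frac1{2k^2\sigma^2}.
\]
If $n\le k^{3/2}\sqrt d/C$, this is at most $\frac k{10}\log M$. Lemma~\ref{lm:fano} then gives squared error at least $1/(32k^2)>4\alpha^2$. The ratio of the two sample complexities is $\Omega(\sqrt k)$.

\paragraph{Part (b).}
Let $J$ be large, $k_j=2\cdot4^{J-j}$, and $S$ much larger than $\prod_jk_j$. Put $s_j=4^jS$ and choose $M_j$ with $s_j^2\le\log M_j\le2s_j^2$. Let
\[
\uni=\prod_{j=1}^J\{2^{-j-1}e_v:v\in[M_j]\},\qquad\alpha^2=J4^{-J}/600 .
\]
We show that adaptive Gaussian mechanisms need $n\gtrsim\sqrt J\,4^JS$, whereas $\samp_1^2(\uni,\alpha/C_0)\lesssim C_0^24^JS$. Since $J$ is of order $\log(1/\alpha)$, this suffices.

For the first bound, choose independent uniform $v_{j,i}\in[M_j]$ for $i\le k_j$. Let $p_j$ be their empirical distribution, and let the dataset have empirical distribution $p=\bigotimes_jp_j$. Let $Y$ be the transcript. The mechanism is defined on fractional datasets as well. Compare $p$ with the product in which $p_j$ is replaced by the empirical distribution of the other $k_j-1$ symbols. This product does not depend on $v_{j,i}$, so the chain rule gives
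\[
I(v_{j,i};Y)\le\frac{n^2}{2(k_j-1)^2}\,\E\big|\E_p[\Phi\mid\text{symbol }j\text{ is }v_{j,i}]-\E_p\Phi\big|^2 .
\]
Under a product measure, these centered conditional expectations are orthogonal for different $j$. Also, the variance of $\Phi$ is at most $1$. So the averages $I_j=\frac1{k_j}\sum_iI(v_{j,i};Y)$ satisfy $\sum_jk_j^2I_j\le2n^2$. If $n\le\sqrt J\,4^JS/4$, then $I_j\le s_j^2/16$ for at least half of the $j$. By Lemma~\ref{lm:fano}, the squared error is then at least $J4^{-J}/128>4\alpha^2$.

For the second bound, we use noise whose privacy cost is concentrated at orders $\gamma$ near $s_j$. For $s=s_j$, let $\psi$ be the even convex function that equals $|y|^3/(6s)$ on $[-s,s]$ and continues linearly with slope $s/2$. Let $\xi$ have density proportional to $e^{-\psi}$. Add an independent copy of $\xi/h$ to each of the $M_j$ counts of factor $j$, where $h\le1$ is a small constant. Divide by $n$ and project onto the probability simplex.

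Since $\psi$ is superadditive on $[0,\infty)$, we have $\Pr(|\xi|>u)\le e^{-\psi(u)}$. So the largest noise in factor $j$ has expectation $O(s_j)$. The squared error of the projection is at most $2/n$ times the largest noise. The total squared error is thus $O(\sum_j4^{-j}s_j/n)=O(JS/n)$, as required.

It remains to check privacy. Changing one element shifts at most two copies of $\xi$ in each factor, each by $h$. One shift always has $\D_\gamma\le hs/2$. For $\gamma\le s/6$, inequality~\eqref{eq:interp} gives
\[
e^{(\gamma-1)\D_\gamma}\le\E e^{a(|\xi|+\gamma)},\qquad a=\gamma(\gamma-1)h^2/(2s).
\]
Let $u=3\gamma+s^{1/3}\le s$. By convexity, $|\xi|\le u+6s\psi(\xi)/u^2$. The variable $\psi(\xi)$ is stochastically dominated by a standard exponential, and $6as/u^2\le1/3$. Therefore $(\gamma-1)\D_\gamma\le a(\gamma+u+12s/u^2)\le14au$. The total divergence is at most
\[
\sum_{j:\,s_j<6\gamma}hs_j+\sum_{j:\,s_j\ge6\gamma}14\gamma h^2\Big(\frac{3\gamma}{s_j}+s_j^{-2/3}\Big)\lesssim h\gamma .
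\]
For a small enough constant $h$, the mechanism is $1$-zCDP. \qed

\end{document}
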